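\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lev}{\operatorname{lev}}

\title{Products of staircase rank one transformations:\\ a threshold for the loosely Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

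\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the Cartesian square of a staircase transformation with cuts $p_n\asymp h_n^\gamma$, $0<\gamma<1$, is loosely Bernoulli if and only if $\gamma\le(\sqrt3-1)/2$. The product of any two such staircases with exponents above $1/2$ is not loosely Bernoulli. For general rank one maps with increasing spacers, we replace the growth and alternation hypotheses of Kanigowski and de la Rue by one summability condition.
\end{abstract}

\section{Introduction}

This paper is about the loosely Bernoulli (LB) property of Feldman \cite{Fel} and Katok \cite{Kat} for products of zero entropy systems. In zero entropy, the LB systems are those Kakutani equivalent to an irrational rotation. Every rank one map is LB, but its square need not be, as Ornstein, Rudolph and Weiss showed \cite{ORW}. Other non-LB products of LB systems are the square of the horocycle flow (Ratner \cite{Rat}) and products of Kochergin flows with different exponents (Kanigowski and Wei \cite{KW}). In the opposite direction, Gerber \cite{Ger} modified an example of Katok to get a mixing map of zero entropy with LB square. Smooth examples with LB square are due to Gerber and Kunde \cite{GK}, and smooth mixing ones to Trujillo \cite{Tru}.

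The best known explicit mixing rank one maps are the \emph{staircases} (Adams \cite{Ada}, Creutz and Silva \cite{CS}). Kanigowski and de la Rue \cite{KR} found two staircases whose product is not LB. Their theorem needs the tower heights of the two maps to be polynomially far from each other, so it does not apply to squares. It is natural to ask whether this hypothesis can be dropped. We show that the answer depends on the growth of the cuts, and for squares we find the exact threshold.

\subsection{Statement of the main results}

We write $p_n$, $a_{n,i}$, $h_n$ for the cuts, spacers and heights of a rank one map $T$ (see Section \ref{sec:ro}). The cuts and heights of a second map $S$ are $q_m$ and $g_m$. We say that $T$ has \emph{increasing spacers} if $a_{n,1}<\dots<a_{n,p_n}$ for all large $n$. It is a \emph{staircase} if $a_{n,i}=i$. For $0<\gamma<\gamma'<1$, the class $\cC_{\gamma,\gamma'}$ of \cite{KR} consists of the maps with increasing spacers such that
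\[
h_n^\gamma\le p_n<h_n^{\gamma'}\quad\text{and}\quad a_{n,p_n}\le h_n^{\gamma'}\qquad\text{for all large }n.
\]
Let $H_1\le H_2\le\dots$ be the heights of $T$ and $S$ listed together, with multiplicity. The main theorem of \cite{KR} says that $T\times S$ is not LB if $T,S\in\cC_{\gamma,\gamma'}$, $T$ is weakly mixing, and the heights \emph{alternate}, which amounts to $H_{k+1}>H_k^{1+\delta}$ for some $\delta>0$ and all large $k$. Our first result contains it.

\begin{theorem}\label{th:sum}
Let $T,S$ be rank one maps with increasing spacers. If $\sum_kH_k/H_{k+1}<\infty$, then $T\times S$ is not LB.
\end{theorem}

For staircases the heights may be comparable, or even equal.

\begin{definition}
Let $\eta>0$. A pair $(n,m)$ is \emph{$\eta$-resonant} if $g_m\ge h_n^{1-\eta}$, $p_nq_m\le h_n^{1+\eta}$, and there are integers $1\le i,j\le h_n^\eta$ with $|ih_n-jg_m|\le h_n^{1+\eta}/\min(p_n,q_m)$.
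\end{definition}

\begin{theorem}\label{th:res}
Let $T,S\in\cC_{\gamma,\gamma'}$ be staircases. If for some $\eta>0$ only finitely many pairs are $\eta$-resonant, then $T\times S$ is not LB. In particular, if $\gamma>1/2$, no product of two staircases from $\cC_{\gamma,\gamma'}$ is LB.
\end{theorem}

Our principal result concerns squares. Let
\[
\gamma_c:=\frac{\sqrt3-1}{2}=0.366\ldots
\]
be the positive root of $2\gamma(1+\gamma)=1$.

\begin{theorem}\label{th:sq}
Let $T$ be a staircase.
\begin{enumerate}
\item[(i)] If $T\in\cC_{\gamma,\gamma'}$ with $\gamma>\gamma_c$, then $T\times T$ is not LB.
\item[(ii)] If $\log p_n/\log h_n\to\gamma\in(0,\gamma_c]$ and $p_{n+1}^2=O(h_n)$, then $T\times T$ is LB.
\end{enumerate}
\end{theorem}

The last condition in (ii) is automatic for $\gamma<\gamma_c$. If $p_n\asymp h_n^\gamma$, then $p_{n+1}^2\asymp h_n^{2\gamma(1+\gamma)}$, and we get the following.

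\begin{corollary}\label{cor:thr}
Let $T$ be a staircase with $p_n\asymp h_n^\gamma$, $0<\gamma<1$. Then $T\times T$ is LB if and only if $\gamma\le\gamma_c$. The class $\cC_{\gamma,\gamma'}$ contains a staircase with LB square if and only if $\gamma\le\gamma_c$.
\end{corollary}

Thus for every $\gamma\le\gamma_c$ the theorem of \cite{KR} becomes false if the hypothesis on the heights is omitted. In Section \ref{sec:sum} we also deduce:

\begin{corollary}\label{cor:ex}
There are staircases $T,S$ such that $T\times T$ and $S\times S$ are LB but $T\times S$ is not.
\end{corollary}

We do not decide whether Theorem \ref{th:sq}(i) extends to two \emph{different} staircases with resonant heights when $\gamma_c<\gamma\le1/2$.

The value $\gamma_c$ arises as follows. Let $D_n$ be the difference of the columns of the $n$-th tower that contain $x$ and $y$. Moving both points by $d$ columns changes their relative position by $dD_n$, and costs little in $\bar f$ if $d=o(p_n)$. Three consecutive stages give enough freedom to cancel a discrepancy $c$ exactly, by solving $c=d_2D_{n+2}+d_1D_{n+1}+d_0D_n$. This helps only if $D_n$ takes few values during one passage through the $(n+2)$-th tower, and the number of these values is about $1+p_{n+1}^2/h_n$.

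Several ideas come from earlier work. As in \cite{KR}, we sort the pairs of a matching by the scale at which they separate. Improving a matching by a fixed proportion at each of many scales is a classical device; see Ferenczi \cite{Fer}. The zero--one law in Section \ref{sec:LB} is close to a criterion of Janvresse and de la Rue \cite{JR}. Counting equal sums of reciprocals is Karatsuba's method \cite{Kar}.

\section{Basic definitions}

\subsection{Rank one maps}\label{sec:ro}

Start with a tower $\cT_1$ of height $h_1=1$. To get $\cT_{n+1}$, cut $\cT_n$ into $p_n\ge2$ columns of equal width, numbered $0,\dots,p_n-1$, put $a_{n,\ell+1}$ spacers over column $\ell$, and stack. Column $\ell$ then starts at level
\[
\pi_n(\ell)=\ell h_n+a_{n,1}+\dots+a_{n,\ell}
\]
of $\cT_{n+1}$, and $h_{n+1}=\pi_n(p_n)\ge2h_n$. The total measure is assumed finite and is normalised to a probability $\mu_T$. We add superscripts $T,S$ when needed.

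For $x\in\cT_n$ let $\lev_n(x)\in[0,h_n)$ be its level and $\ell_n(x)$ its column, so that $\lev_{n+1}=\pi_n(\ell_n)+\lev_n$. On $\cT_n$ the variables $\ell_n,\ell_{n+1},\dots$ are independent and uniform. An \emph{$n$-block} of $x$ is a time interval $[b,b+h_n)$ such that $T^bx$ is in the base of $\cT_n$.

For a staircase $\pi_n(\ell)=\ell h_n+\ell(\ell+1)/2$. We use this formula for all $\ell\in\Z$. It gives
\begin{equation}\label{eq:add}
\pi_n(\ell+d)=\pi_n(\ell)+\pi_n(d)+\ell d.
\end{equation}
Staircases with $p_n\to\infty$ are mixing \cite{Ada,CS}. We use this only through the ergodicity of $T\times T$.

\subsection{Loosely Bernoulli transformations}

A \emph{chain} is a set of pairs of integers $(t,t')$ that can be listed so that both coordinates strictly increase. A \emph{matching} of two words is a chain of pairs of positions that carry equal letters. Let $R$ be an automorphism and $\cP$ a finite partition. We put $\bar f_N(z,z')=1-r/N$, where $r$ is the largest size of a matching between the $\cP$-names of $z$ and $z'$ on $[0,N)$.

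\begin{definition}
A zero entropy process $(R,\cP)$ is \emph{LB} if for each $\eps>0$ there is a set $A$ of measure greater than $1-\eps$ such that $\bar f_N<\eps$ on $A\times A$ for all large $N$. The map $R$ is LB if this holds for all $\cP$.
\end{definition}

It is enough to check an increasing generating sequence of partitions \cite{ORW}. For $T\times S$ we use the partitions $\cP_{n}$, which record for each coordinate its level in the $n$-th tower, or the fact that it lies outside this tower.

\section{Preliminary lemmas}

\subsection{Chains and a lower bound on $\bar f$}

Let $z=(x,y)$ and $z'=(x',y')$ be independent with law $\mu_T\times\mu_S$. Write $z_t=(T^tx,S^ty)$. A pair $(t,t')$ is \emph{$n$-aligned for $T$} if $T^tx$ and $T^{t'}x'$ lie in the same level of $\cT_n^T$. It is \emph{exactly} $n$-aligned if moreover they lie in different columns. The same terms apply to $S$, with $y,y'$.

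Let $Y_{n,m}(N)$ be the largest size of a chain in $[0,N)^2$ whose pairs are exactly $n$-aligned for $T$ and $m$-aligned for $S$. Define $X_{n,m}(N)$ in the same way, with both alignments exact, and put
\[
\delta_{n,m}:=\sup_N\frac{\E X_{n,m}(N)}N.
\]
A level of $\cT_n^T$ has measure at most $1/h_n$. Counting all aligned pairs gives
\begin{equation}\label{eq:first}
\E X_{n,m}(N)\le\E Y_{n,m}(N)\le\frac{N^2}{h_ng_m}.
\end{equation}

\begin{lemma}\label{lem:chain}
Suppose that $h_n\le g_m$ and $a_{n,1}<\dots<a_{n,p_n}$. Let $\sigma_n=\mu_T(\cT_{n+1}\setminus\cT_n)$. Then
\[
\E Y_{n,m}(N)\le2N\Big(\frac{h_n}{g_m}+\frac{h_n}{h_{n+1}}+\sigma_n\Big)+8\min\Big(h_n,\frac{N^2}{h_n^2}\Big).
\]
\end{lemma}

\begin{proof}
Group the pairs of a chain by the $(n+1)$-blocks of $x,x'$ and the $m$-blocks of $y,y'$ that contain them. By monotonicity there are at most $2N/h_{n+1}+2N/g_m+8$ groups.

In a group, $t'-t$ is constant because of the alignment for $S$. So the $n$-block of $x'$ containing $t'$ is a fixed translate of the $n$-block of $x$ containing $t$. If two successive pairs of $n$-blocks in a group have columns $(\ell,\ell')$ and $(\ell+i,\ell'+i')$, then
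\[
\pi_n(\ell+i)-\pi_n(\ell)=\pi_n(\ell'+i')-\pi_n(\ell').
\]
Since $\ell\ne\ell'$ and the spacers increase, $i\neq i'$. Hence between these blocks one of $x,x'$ spends at least $h_n$ steps in $\cT_{n+1}\setminus\cT_n$.

The size of the chain is therefore at most $h_n$ times the number of groups, plus the number of visits of $x$ and $x'$ to $\cT_{n+1}\setminus\cT_n$ during $[0,N)$. Take expectations and combine with \eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $T,S$ have increasing spacers, with $\sum h_n/h_{n+1}<\infty$ and $\sum g_m/g_{m+1}<\infty$. Suppose that a set $\cK$ of pairs satisfies
\[
\sum_{(n,m)\in\cK}\delta_{n,m}+\sum_{(n,m)\notin\cK}\min\Big(\frac{h_n}{g_m},\frac{g_m}{h_n}\Big)<\infty.
\]
Then $T\times S$ is not LB.
\end{lemma}

\begin{proof}
Take a largest matching of the $\cP_{n_0}$-names of $z,z'$ on $[0,N)$. We bound its expected size. The pairs with $z_t\notin\cT^T_{n_0}\times\cT^S_{n_0}$ contribute at most $N(1-\mu_T(\cT^T_{n_0})\mu_S(\cT^S_{n_0}))$. Almost surely, every other pair is exactly $n$-aligned for $T$ and exactly $m$-aligned for $S$ for some $n,m\ge n_0$, and it is aligned at all stages from $n_0$ up to these.

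Each $(n,m)\in\cK$ contributes at most $\delta_{n,m}N$. For fixed $n$, all the indices $m\ge n_0$ with $(n,m)\notin\cK$ and $g_m\ge h_n$ contribute together at most $\E Y_{n,m(n)}(N)$, where $m(n)$ is the least of them. The case $g_m<h_n$ is symmetric.

We have $\sum_n\min(h_n,N^2/h_n^2)=O(N^{2/3})$. So by Lemma \ref{lem:chain},
\[
\E(1-\bar f_N)\le\eps(n_0)+O(N^{-1/3}),
\]
where $\eps(n_0)$ is a sum of tails of convergent series. For large $n_0$ it follows that $\E\bar f_N\not\to0$, so $(T\times S,\cP_{n_0})$ is not LB.
\end{proof}

\subsection{Proofs of Theorem \ref{th:sum} and Corollary \ref{cor:ex}}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{th:sum}]
The $H_k$ are eventually distinct. If $h_n=H_k$ is large, then $h_n/h_{n+1}\le H_k/H_{k+1}$ and $\sum_{m:\,g_m\ge h_n}h_n/g_m\le2H_k/H_{k+1}$. The same holds with $T$ and $S$ exchanged. Apply Lemma \ref{lem:crit} with $\cK=\emptyset$.
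\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Take $p_n=\lceil h_n^{1/3}\rceil$ and $q_n=\lceil g_n^{1/3}\rceil$ for $n\ge2$. Both squares are LB by Corollary \ref{cor:thr}. Since $\log h_{n+1}=\frac43\log h_n+O(1)$, the sequence $(3/4)^{n-2}\log h_n$ has a limit of the form $\log h_2+O(1)$, and likewise for $S$. So we can choose large $p_1,q_1$ for which $\lim\log g_n/\log h_n\in(1,4/3)$. Then Theorem \ref{th:sum} applies.
\end{proof}

\subsection{Two arithmetic lemmas}

We often use the \emph{divisor bound}: a nonzero integer of absolute value at most $Z$ has at most $Z^{o(1)}$ divisors.

\begin{lemma}\label{lem:rec}
Fix $r\ge1$. Let $\cI$ be a set of $Y$ consecutive integers, with absolute values in $(Y^2,Z]$. Then the equation $\sum_{a\le r}1/D_a=\sum_{a>r}1/D_a$ has at most $Y^rZ^{o(1)}$ solutions in $\cI^{2r}$.
\end{lemma}

\begin{proof}
In a solution each $D_a$ divides $\prod_{b\ne a}D_b$. So one of the numbers $\gcd(D_a,\prod_{b<a}D_b)$ and $\gcd(D_a,\prod_{b>a}D_b)$ exceeds $Y$. After reversing the order if necessary, the first one does for at least $r$ indices $a$. Choose $D_1,D_2,\dots$ in turn. At such an index the gcd has at most one multiple in $\cI$, so the divisor bound leaves $Z^{o(1)}$ choices. At any other index there are $Y$ choices.
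\end{proof}

\begin{lemma}\label{lem:good}
Let $p$ be large, $p\le p'\le p^{1.37}$ and $p\le p''\le p^2$. Call an integer triple
\[
(D_0,D_1,D_2)\in[p/4,p/2]\times[p'/4,p'/2]\times[p''/4,p''/2]
\]
\emph{good} if every integer can be written as $jD_2+d_1D_1+d_0D_0$ with $j,d_1,d_0\in\Z$, $|j|\le p^{1/2}$ and $|d_0|\le p^{0.9}$. Then at least half of the triples in this box are good.
\end{lemma}

\begin{proof}
A proportion $6/\pi^2+o(1)$ of the pairs $(D_0,D_2)$ are coprime. Fix such a pair. The lattice $\Lambda=\{(j,d)\in\Z^2:D_1\mid jD_2+dD_0\}$ has index $D_1$. Let $\lambda_1\le\lambda_2$ be its successive minima for the norm $\max(|j|p^{-1/2},|d|p^{-0.9})$. Minkowski's second theorem gives $\lambda_1\lambda_2\le\rho:=p'p^{-1.4}$. If $\lambda_1\ge\rho$, then every point of the plane is within $(\lambda_1+\lambda_2)/2\le1$ of $\Lambda$, so the triple is good.

There are $O(p'^2p^{-1.4})$ nonzero integer vectors of norm less than $\rho$. Each has $|j|<p^{0.47}<D_0$, so $jD_2+dD_0\ne0$. By the divisor bound, $\lambda_1<\rho$ for at most $p'^2p^{-1.4+o(1)}=o(p')$ values of $D_1$.
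\end{proof}

\section{A proposition which implies Theorems \ref{th:res} and \ref{th:sq}(i)}

Call $(n,m)$ \emph{close} if $\max(h_n/g_m,\,g_m/h_n)\le\log(h_ng_m)$.

\begin{proposition}\label{prop:non}
Let $T,S\in\cC_{\gamma,\gamma'}$ be staircases. The inequality
\begin{equation}\label{eq:goal}
\delta_{n,m}\le1/\log(h_ng_m)
\end{equation}
holds in the following cases:
\begin{enumerate}
\item[(P1)] for all but finitely many close pairs that are not $\eta$-resonant, where $\eta>0$ is fixed;
\item[(P2)] for all large $n=m$, if $S=T$ and $\gamma>\gamma_c$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:res} and \ref{th:sq}(i)]
Let $\cK$ be the set of close pairs. Eventually $h_{n+1}\ge h_n^{1+\gamma}$ and $g_{m+1}\ge g_m^{1+\gamma}$. So $\sum_{n\ge2}1/\log h_n$ and $\sum_{m\ge2}1/\log g_m$ converge, and hence so does the sum over $(n,m)\notin\cK$ in Lemma \ref{lem:crit}.

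Each large $n$ belongs to at most one close pair, and this pair is $(n,n)$ when $S=T$. By the proposition, the sum over $\cK$ converges under the hypotheses of either theorem. So Lemma \ref{lem:crit} applies.

Finally, if $\gamma>1/2$, choose $\eta$ with $\gamma(2-\eta)>1+\eta$. Then only finitely many pairs are $\eta$-resonant.
\end{proof}

\section{Proof of Proposition \ref{prop:non}}

\subsection{Reduction to rich cells}

Suppose that \eqref{eq:goal} fails along an infinite sequence of close pairs. Write $h,g,p,q$ for $h_n,g_m,p_n,q_m$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le h^{o(1)}B$ along the sequence, uniformly in the objects considered. A quantity is \emph{small} if its absolute value is $\lesssim1$. Thus $g/h$ and $h/g$ are small, and a nonzero integer of size $h^{O(1)}$ has a small number of divisors. The estimates below are symmetric in $T$ and $S$ up to small factors, so we assume $p\le q$.

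Choose $N$ with $\E X_{n,m}(N)>N/\log(hg)$. By \eqref{eq:first}, $N\gtrsim h^2$. In each part of the proof we will specify an exceptional set $\cE\subset\cT_n^T\times\cT_m^S$ of measure $o(1/\log h)$. Delete from a largest chain the pairs with $z_t\in\cE$ or $z'_{t'}\in\cE$. The expected size remains $\gtrsim N$, and we fix $z,z'$ for which the size is $\gtrsim N$.

Now keep only every $\max(h,g)$-th pair. This leaves a chain of $\gtrsim N/h$ pairs, which we call the \emph{sample}. Distinct pairs of the sample lie in distinct $n$-blocks of $x$ and of $x'$, and in distinct $m$-blocks of $y$ and of $y'$.

A \emph{cell} is a maximal subset of the sample that shares the $(n+1)$-blocks of $x,x'$ and the $(m+1)$-blocks of $y,y'$. There are $\lesssim N/(ph)$ cells, each with at most $p$ elements. Hence $\gtrsim N/(ph)$ cells have $\gtrsim p$ elements. We call these cells \emph{rich}.

For a pair $(t,t')$ of the sample let $\ell=\ell_n(T^tx)$ and $k=\ell_m(S^ty)$, and put
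\[
\lambda=h+\ell+\tfrac12,\qquad\kappa=g+k+\tfrac12,
\]
\[
v=\lev_m(S^ty)-\lev_n(T^tx),\qquad u=\lev_{m+1}(S^ty)-\lev_{n+1}(T^tx).
\]
Primes denote the same quantities for $z'_{t'}$. Exact alignment gives $v'=v$ and $\lambda'\ne\lambda$. The numbers $u$, $u'$ and $c:=u'-u$ are constant on a cell. Since $u-v=\pi^S_m(k)-\pi^T_n(\ell)$, we have
\begin{equation}\label{eq:band}
\kappa^2-\lambda^2=2(u-v)+(g+\tfrac12)^2-(h+\tfrac12)^2.
\end{equation}
So $\kappa^2-\lambda^2$ varies by $\lesssim h$ on a cell, and the vector $\xi=(\lambda,\kappa,\lambda',\kappa')$ satisfies
\begin{equation}\label{eq:quad}
Q(\xi):=(\kappa'^2-\lambda'^2)-(\kappa^2-\lambda^2)=2c.
\end{equation}

\subsection{Proof of (P1)}

We may assume $\eta<\gamma$. Let $\cE$ be the set where $|j\kappa-i\lambda|\le qh^{-\eta/2}$ for some integers $1\le i,j\le h^{\eta/5}$. For fixed $i,j,\ell$ this allows $O(qh^{-\eta/2})$ values of $k$. So $\cE$ has measure $O(h^{-\eta/10})$.

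\paragraph{An isotropic direction.}
Let $\Xi_0$ be the set of vectors $\xi$ of one rich cell. All four coordinates increase strictly along it. They vary by $\lesssim p$, because $t$ and $t'$ vary by less than $h_{n+1}$. So at least half of the successive differences are small, and $\gtrsim p$ of them coincide. Repeating this argument, we find sets $\Xi_0\supset\Xi_1\supset\dots\supset\Xi_5$ of size $\gtrsim p$, and small vectors $s_1,\dots,s_5$ with positive integer entries, such that $\Xi_a+s_a\subset\Xi_{a-1}$.

Let $B$ be the symmetric bilinear form of $Q$. By \eqref{eq:quad}, $2B(\xi,s_a)+Q(s_a)=0$ on $\Xi_a$. If $b>a$ and $\xi\in\Xi_b$, then $\xi$ and $\xi+s_b$ are both in $\Xi_a$, so $B(s_a,s_b)=0$. Five pairwise orthogonal vectors in dimension four cannot all have $Q\ne0$, since they would be linearly independent. Hence there are a small vector $s=(i,j,i',j')$ and a set $\Xi\subset\Xi_0$ of size $\gtrsim p$ with
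\[
Q(s)=0,\qquad B(\xi,s)=0\quad\text{for }\xi\in\Xi.
\]

\paragraph{Factorisation.}
Put $\omega=j^2-i^2=j'^2-i'^2$ and
\[
a=\frac{\kappa+\lambda}{i+j},\quad J=i\kappa-j\lambda,\quad a'=\frac{\kappa'+\lambda'}{i'+j'},\quad J'=i'\kappa'-j'\lambda',\quad w=a'-a.
\]
Then $\kappa^2-\lambda^2=2Ja+\omega a^2$ and $j\kappa-i\lambda=J+\omega a$, and likewise with primes. The equation $B(\xi,s)=0$ reads $J'=J-\omega w$. So on $\Xi$, \eqref{eq:quad} becomes
\[
2c=w(2J-\omega w).
\]
We claim that $J$ takes a small number of values on $\Xi$. Both factors become integers after multiplication by $(i+j)(i'+j')$. So for $c\ne0$ the claim follows from the divisor bound.

Let $c=0$, and suppose that $w=0$. Then $(i'+j')/(i+j)=(\kappa'+\lambda')/(\kappa+\lambda)=1+O(q/h)$. As $i+j$ is small and $q<g^{\gamma'}$, this ratio equals $1$. Together with $Q(\xi)=0$ this gives $\lambda=\lambda'$, which is false. So $2J=\omega w$ on $\Xi$, and $\kappa^2-\lambda^2=\omega aa'$. If $\omega\ne0$, then $|\omega aa'|$ grows by $\gtrsim h$ from each element of $\Xi$ to the next, contradicting \eqref{eq:band}. Thus $\omega=0$ and $J=0$, and the claim is proved.

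\paragraph{Conclusion.}
Take $\gtrsim p$ vectors of $\Xi$ with the same $J$. Their values of $a$ are $\gtrsim1$ apart and lie in an interval of length $\lesssim p$. Choose three of them at mutual distances $\gtrsim p$. The values of $2Ja+\omega a^2$ at these three points differ by $\lesssim h$. By Lagrange interpolation, the derivative of this polynomial is $\lesssim h/p$ there in absolute value. That is,
\[
|j\kappa-i\lambda|\lesssim h/p.
\]
Since $z_t\notin\cE$, we get $pq\lesssim h^{1+\eta/2}$. Then $|jg-ih|\lesssim h/p+q\lesssim h^{1+\eta/2}/p$. So the pairs of our sequence are eventually $\eta$-resonant. This proves (P1).\qed

\subsection{Proof of (P2)}

Now $g=h$ and $q=p$. By (P1), applied with every $\eta$, we have $p^2\lesssim h$. Put $P=p_{n+1}$. From $P\ge(ph)^\gamma$ we get $P^2\ge h^{2\gamma(1+\gamma)}$ and $P\gtrsim p^{3\gamma}$. Here $2\gamma(1+\gamma)>1$ and $3\gamma>1$. So there is $\eta>0$ such that $L:=h^\eta$ eventually satisfies
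\begin{equation}\label{eq:L}
L^5\le\min\big(p,\ P/p,\ P^2/h,\ h_{n+1}/P\big).
\end{equation}
After passing to a subsequence and decreasing $\eta$, we are in one of two cases:
\[
\text{Case 1: }P\le h/L,\qquad\qquad\text{Case 2: }P\gtrsim h.
\]
Put $K=Lh/P$ in Case 1 and $K=L$ in Case 2. In both cases $K\le P$, $KP=o(h_{n+1})$ and $Kh_{n+1}\le h^2$.

\paragraph{The exceptional set.}
Fix an integer $r\ge2/\eta$ and put $\theta=\eta/(2r+4)$. Let $\cW$ be the set of nonzero integers within $ph^\theta$ of some $bh$ with $b\in\Z$, $|b|\le h^\theta$. Define the integer
\[
\Phi(D_1,\dots,D_{2r})=D_1\cdot\prod_{a=1}^{2r}D_a\cdot\Big(\sum_{a\le r}\frac1{D_a}-\sum_{a>r}\frac1{D_a}\Big).
\]
For $(x,y)\in\cT_n\times\cT_n$ let $D=\ell_n(y)-\ell_n(x)$ and $M=\ell_{n+1}(y)-\ell_{n+1}(x)$. Let $\cE$ be the set where one of the following fails:
\begin{enumerate}
\item[(E1)] $|D|\ge p/\log^2h$ and $|M|\ge P/\log^2h$;
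\item[(E2)] $\gcd(w,M)\le ph^{3\theta}$ for all $w\in\cW$;
\item[(E3)] $\sum_{\cI^{2r}}\gcd(\Phi,M)\le L^{2r}h^{(2r+1)\theta}$, where $\cI=\Z\cap[D-Lh^\theta,D+Lh^\theta]$;
\item[(E4)] (in Case 2 only) $\operatorname{dist}(IM/h,\Z)\ge L^{-1/2}$ for all integers $1\le I\le L^{1/4}$.
\end{enumerate}
Each value of $(D,M)$ has probability at most $1/(pP)$. So (E1) fails with probability $O(\log^{-2}h)$. Since $P\gtrsim h$ in Case 2, (E4) fails with probability $\lesssim L^{-1/4}$.

For a nonzero integer $w$ of size $h^{O(1)}$, the divisor bound gives $\sum_{M=1}^P\gcd(w,M)\lesssim P$. Hence the mean of $\sum_{w\in\cW}\gcd(w,M)$ over $0<|M|<P$ is $\lesssim ph^{2\theta}$. For $D$ as in (E1), Lemma \ref{lem:rec} bounds the number of zeros of $\Phi$ in $\cI^{2r}$. So the mean of the sum in (E3) is
\[
\lesssim(Lh^\theta)^{2r}+P(Lh^\theta)^r\lesssim(Lh^\theta)^{2r}.
\]
By Markov's inequality, (E2) and (E3) exclude a further set of measure $\lesssim h^{-\theta}$. Thus $\cE$ has measure $o(1/\log h)$.

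\paragraph{One relation for each rich cell.}
We evaluate $D,M$ at $z_t$ and $D',M'$ at $z'_{t'}$. By \eqref{eq:add},
\[
v=u-\pi_n(D)-\ell D=u'-\pi_n(D')-\ell'D'.
\]
As $p^2\lesssim h$, the numbers $D-u/h$ and $D'-u'/h$ are small. So $\gtrsim p$ pairs of a rich cell share $(D,D')$. Between some two of them, $\ell$ and $\ell'$ increase by small positive integers $i$ and $i'$, and then $iD=i'D'$. We represent the cell by one of these two pairs. By \eqref{eq:quad},
\begin{equation}\label{eq:w}
2i'c=wD,\qquad w:=i(\kappa'+\lambda')-i'(\kappa+\lambda),\qquad|w-2(i-i')h|\lesssim p.
\end{equation}
The integer $w$ is not zero. Otherwise $i=i'$ by the last inequality, so $D=D'$ and $\kappa+\lambda=\kappa'+\lambda'$, whence $\lambda=\lambda'$.

\paragraph{Choice of a window.}
Cut $[0,N)$ into intervals of length $Kh_{n+1}$. The sample meets $\lesssim N/(Kh_{n+1})$ products of two such intervals. One of these products therefore contains the representatives of $\gtrsim K$ rich cells. Each interval meets at most two $(n+2)$-blocks of a given point, so we may assume that these cells share their four $(n+2)$-blocks.

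Let $s=\ell_{n+1}(T^tx)$ and $s'=\ell_{n+1}(T^{t'}x')$. Both range over intervals of length $O(K)$. The quantity $u+\pi_{n+1}(M)+sM$ is the difference of levels in $\cT_{n+2}$, so it is constant. Since $|u|<h_{n+1}$ and $KP=o(h_{n+1})$, the number $M$ takes $O(1)$ values, and so does $M'$. Also, an $(n+1)$-block carries at most $p$ pairs of the sample, hence a small number of rich cells.

By the pigeonhole principle there is a set $\cS$ of $\gtrsim K$ rich cells on which $s,s'$ increase strictly and $i,i',M,M'$ and $D-\lfloor u/h\rfloor$ are constant. On $\cS$ we have $u=u_0-sM$ and $u'=u_0'-s'M'$ with constants $u_0,u_0'$. With $c_0=u_0'-u_0$, \eqref{eq:w} becomes
\begin{equation}\label{eq:main}
wD=2i'(c_0+sM-s'M').
\end{equation}

\paragraph{Case 1.}
On $\cS$ the number $D$ is a monotone function of $s$. It ranges over an interval of length $O(L)$, and by (E1) it takes each value $\lesssim h/P=K/L$ times. Since $K\ge L^2$, there are $\gtrsim K$ pairs of successive cells of $\cS$ across which $D$ does not change and $(s,s')$ has one and the same small increment $(I,I')$. These pairs involve $\gtrsim L$ values of $D$. By \eqref{eq:main}, each of these values divides $2i'(IM-I'M')$. The divisor bound forces $IM=I'M'$.

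Multiply \eqref{eq:main} by $I'$ and choose one cell for each value of $D$. We get a set $\cD\subset\cI$ of $\gtrsim L$ integers, where $\cI$ is centred at one of them, and numbers $w_D=I'w\in\cW$ such that
\[
w_DD\equiv2i'I'c_0\pmod M\qquad(D\in\cD).
\]
The $w_D$ lie in an interval of length $\lesssim p$. By the divisor bound we may assume that $\gcd(w_D,M)=\Gamma$ is the same for all $D\in\cD$.

Sums of $r$ numbers $w_D$ take $\lesssim1+p/\Gamma$ values. By the Cauchy--Schwarz inequality, $\gtrsim L^{2r}/(1+p/\Gamma)$ tuples in $\cD^{2r}$ satisfy
\[
w_{D_1}+\dots+w_{D_r}=w_{D_{r+1}}+\dots+w_{D_{2r}}.
\]
Multiply this equation by $D_1\cdots D_{2r}$ and use $w_{D_a}D_a\equiv w_{D_1}D_1$. We find that $M$ divides $w_{D_1}\Phi$, so $\gcd(\Phi,M)\ge|M|/\Gamma$. By (E1), (E2) and \eqref{eq:L},
\[
\sum_{\cI^{2r}}\gcd(\Phi,M)\gtrsim\frac{L^{2r}P}{\Gamma+p}\gtrsim L^{2r+5}h^{-3\theta}.
\]
This contradicts (E3), because $h^{(2r+4)\theta}=L$.

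\paragraph{Case 2.}
Recall that $iD=i'D'$ and that $D-u/h$ and $D'-u'/h$ are small. By (E1), $|M|,|M'|\gtrsim h$. Put $\beta=iM/(i'M')$. It follows that $D+sM/h$ and $s'-\beta s$ vary by a small amount on $\cS$. So the points $(s,s',D)$ lie in a tube that contains $\lesssim L$ integer points.

By Dirichlet's theorem there is an integer vector $V=(I,I',J)$ with $1\le I=O(L^{1/2})$ and
\[
|I'-\beta I|\le L^{-1/4},\qquad|J+IM/h|\le L^{-1/4}.
\]
Here $J\ne0$, since $|M|/h\gtrsim1$. The translates of our points by $\tau V$, $0\le\tau\le L^{1/4}$, still lie in a tube with $\lesssim L$ integer points. So our points lie in $\lesssim L^{3/4}$ cosets of $\Z V$. We may keep only cosets that contain $\gtrsim L^{1/4}$ of them, and $\gtrsim L$ points remain.

On such a coset \eqref{eq:main} reads $JwD=A+2i'(IM-I'M')D$, with a constant integer $A$ of size $h^{O(1)}$. Thus $\gtrsim L^{1/4}$ distinct values of $D$ divide $A$, and so $A=0$. Hence $w=2i'(IM-I'M')/J$ is the same at all the remaining points.

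Suppose that three of the remaining points $(s,s')$ are not collinear. Cramer's rule, applied to differences of \eqref{eq:main}, gives $2i'\Delta M=w\Theta$ with integers $0<|\Delta|\lesssim L^2$ and $|\Theta|\lesssim L^2P/h$. Then $|w|\gtrsim h/L^2$, and
\[
\gcd(w,M)\ge\frac{|w|}{2i'|\Delta|}\gtrsim\frac h{L^4}\gtrsim\frac{p^2}{L^4}\ge pL.
\]
This contradicts (E2), as $w\in\cW$.

So the points $(s,s')$ are collinear, and by \eqref{eq:main} $D$ is an affine function of $s$. Comparing the two closest points, we see that its slope is a rational with a small denominator $I_1$. Comparing the first and last points, we see that the slope differs from $-M/h$ by $\lesssim1/L$. Thus $\operatorname{dist}(I_1M/h,\Z)\lesssim1/L$, which contradicts (E4). This proves (P2).\qed

\section{A proposition which implies Theorem \ref{th:sq}(ii)}\label{sec:LB}

From now on $T$ is as in Theorem \ref{th:sq}(ii). Put $R_n=p_{n-1}^{1.9}$. We have $h_{n+1}\sim p_nh_n$ and $p_{n+1}=p_n^{1+\gamma+o(1)}$. Since $1+\gamma<1.367$ and $1/\gamma>2.73$, for all large $n$,
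\begin{equation}\label{eq:exp}
p_n\le p_{n+1}\le p_n^{1.37},\qquad p_n^{1.3}\le R_n,\qquad p_n^{2/3}p_{n+2}\le R_{n+2},\qquad p_n^{3/4}p_{n+2}\le h_n.
\end{equation}
Also $p_n^2=o(h_n)$. Fix a partition $\cP_{n_0}$ of the square, and let $n\ge n_0$ be large.

For $u\in\Z$, let $W_n(u)$ be the $\cP_{n_0}$-name read along the pairs of levels $(t,t+u)$ of $\cT_n\times\cT_n$, where $0\le t,t+u<h_n$. It is empty if $|u|\ge h_n$. Let $G_n(u,u')$ be the number of letters of $W_n(u)$ that are left out by a largest matching with $W_n(u')$. Then $0\le G_n\le h_n$ and $G_n(u,u)=0$. Composing matchings gives
\begin{equation}\label{eq:tri}
G_n(u,u'')\le G_n(u,u')+G_n(u',u'').
\end{equation}
Define
\[
\psi_n(u)=\max_{|c|\le R_n}G_n(u,u+c),\qquad A_n=h_n^{-2}\sum_u\psi_n(u)\le2.
\]

\begin{proposition}\label{prop:LB}
$A_n\to0$ as $n\to\infty$.
\end{proposition}

We prove this in Section \ref{sec:last}. Both that proof and the deduction of the theorem use a comparison of stages $n+1$ and $n$.

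\subsection{Shifting columns}

A \emph{piece} of $W_{n+1}(u)$ is a pair of columns $(\ell,k)\in[0,p_n)^2$ such that
\[
v=v(\ell,k):=u-\pi_n(k)+\pi_n(\ell)
\]
satisfies $|v|<h_n$. Its \emph{type} is $D=k-\ell$. By \eqref{eq:add} and $p_n^2=o(h_n)$,
\begin{equation}\label{eq:type}
v=u-\pi_n(D)-\ell D,\qquad|D-u/h_n|<2.
\end{equation}
The word $W_{n+1}(u)$ is the concatenation of the words $W_n(v)$ over its pieces, in lexicographic order, with at most $2p_n^2$ extra letters coming from spacers.

For a function $f\ge0$ supported in $(-h_n,h_n)$, let $\cL_Df(u)$ be the sum of $f(v)$ over the pieces of $W_{n+1}(u)$ of type $D$, and let $\cL=\sum_D\cL_D$. The stage will be clear from the context. For $|D|<p_n$,
\begin{equation}\label{eq:mass}
\sum_u\cL_Df(u)=(p_n-|D|)\sum_vf(v),\qquad\text{hence}\qquad h_{n+1}^{-2}\sum_u\cL f(u)\le h_n^{-2}\sum_vf(v).
\end{equation}

\begin{lemma}\label{lem:shift}
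Let $u,c,\Delta\in\Z$ and $d:\{0,\dots,p_n-1\}\to\Z$. Put $V=|d(0)|+\sum_\ell|d(\ell+1)-d(\ell)|$. Then
\[
G_{n+1}(u,u+c)\le\sum_{(\ell,k)}G_n(v,v+\tilde c)+(5V+2|\Delta|)h_n+2p_n^2,
\]
where the sum is over the pieces of $W_{n+1}(u)$ and
\[
\tilde c=c-\pi_n(\Delta)-k\Delta-d(\ell)(k-\ell+\Delta).
\]
\end{lemma}

\begin{proof}
Send $(\ell,k)$ to $(\ell+d(\ell),\,k+d(\ell)+\Delta)$. By \eqref{eq:add}, the part of $W_{n+1}(u+c)$ that lies in the latter pair of columns is $W_n(v+\tilde c)$.

Discard the pieces whose image leaves $[0,p_n)^2$. They are covered by $2V$ values of $\ell$ and $2(V+|\Delta|)$ values of $k$. Discard also every $\ell$ at which $\ell+d(\ell)$ does not exceed all its earlier values. The number of such $\ell$ is at most the total decrease of $d$, hence at most $V$. The pieces with a given $\ell$, or with a given $k$, contain at most $h_n$ letters.

On the remaining pieces the map is strictly increasing for the lexicographic order. So the largest matchings of $W_n(v)$ with $W_n(v+\tilde c)$ can be concatenated.
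\end{proof}

\subsection{Proof of Theorem \ref{th:sq}(ii)}

Put $\rho_n(c)=h_n^{-2}\sum_uG_n(u,u+c)$. By \eqref{eq:tri}, $\rho_n(c+c')\le\rho_n(c)+\rho_n(c')$. Lemma \ref{lem:shift} with $d=0$ and $\Delta=0$, together with \eqref{eq:mass}, gives
\begin{equation}\label{eq:mono}
\rho_{n+1}(c)\le\rho_n(c)+o(1)\quad\text{uniformly in }c.
\end{equation}

\paragraph{A linear change of time.}
Fix $0<\eta<1/16$. We claim that, with an absolute constant $C$,
\begin{equation}\label{eq:time}
\rho_{n+1}(\Delta h_n)\le C\sqrt\eta+o(1)\quad\text{uniformly for integers }0\le\Delta\le\eta p_n.
\end{equation}
The values $|u|<\sqrt\eta\,h_{n+1}$ contribute $O(\sqrt\eta)$. For any other $u$ with $|u|<h_{n+1}$ put $D=\lfloor u/h_n\rfloor$, so that $|D+\Delta|\ge\sqrt\eta\,p_n/2$. Every piece has $k=\ell+D+i$ with $|i|\le3$. For $c=\Delta h_n$, Lemma \ref{lem:shift} has
\[
\tilde c=-\Delta\Big(\frac{\Delta+1}2+\ell+D\Big)-d(\ell)(D+\Delta)-i(\Delta+d(\ell)).
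\]
Choose
\[
d(\ell)=-\Big\lfloor\frac{\Delta}{D+\Delta}\Big(\frac{\Delta+1}2+\ell+D\Big)\Big\rfloor.
\]
This function is monotone and of size $O(\sqrt\eta\,p_n)$, so $V=O(\sqrt\eta\,p_n)$. Moreover $\tilde c=O(p_n)$, so $|\tilde c|\le R_n$. Thus
\[
G_{n+1}(u,u+\Delta h_n)\le\cL\psi_n(u)+O(\sqrt\eta\,h_{n+1}).
\]
Now \eqref{eq:time} follows from \eqref{eq:mass} and Proposition \ref{prop:LB}.

\paragraph{A positive proportion of close names.}
Since $\gamma>0$, there is a fixed $r$ with $h_{n-r}\le R_n$ for all large $n$. Write $h=h_n$, and consider the integers
\[
c=c'+\sum_{j=n-r}^{n-1}\Delta_jh_j,\qquad0\le c'<h_{n-r},\quad0\le\Delta_j<\eta p_j.
\]
These sums are distinct, so there are at least $\eta^rh/2$ of them. They lie in $[0,3\eta h]$. Given $0<\eps<1/100$, take $\eta$ so small that $3\eta<\eps$ and $Cr\sqrt\eta<\eps$. We have $\rho_n(c')\le A_n$. So by subadditivity, \eqref{eq:mono} and \eqref{eq:time}, all these $c$ satisfy $\rho_n(c)\le\eps$ once $n$ is large.

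For each such $c$, at least $h/8$ integers $u\in[0,h/4]$ have $G_n(u,u+c)\le8\eps h$. The word $W_n(u+c)$ is not longer than $W_n(u)$. So a largest matching leaves out at most $8\eps h$ letters of each word, and matched positions differ by at most $8\eps h$.

Let $z$ have levels $(t,t+u)$ and let $z'$ have levels $(t',t'+u+c)$ in $\cT_n\times\cT_n$, where $0\le t,t'<\eps h$. Put $N=\lfloor h/2\rfloor$. The names of $z$ and $z'$ on $[0,N)$ are the subwords of $W_n(u)$ and $W_n(u+c)$ starting at $t$ and $t'$. They contain all the matched pairs whose first position is in $[9\eps h,N-8\eps h)$. Hence $\bar f_N(z,z')\le60\eps$.

We have found at least $\eta^r\eps^2h^4/16$ quadruples of levels, and each level has measure at least $1/(2h)$. So for infinitely many $N$, the event $\bar f_N\le60\eps$ has probability at least $\eta^r\eps^2/256$.

\paragraph{A zero--one law.}
The sequence $N\bar f_N(z,z')$ is subadditive along the orbit of $(z,z')$. By Kingman's theorem, $\bar f_N$ converges almost everywhere. Applying $T\times T$ to only one of $z,z'$ changes $N\bar f_N$ by at most $1$. Since $T\times T$ is ergodic, the limit is constant. By the previous step it is at most $60\eps$ for every $\eps$, so it is $0$.

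Fix $z'$ such that $\bar f_N(z,z')\to0$ for almost every $z$. Egorov's theorem and the triangle inequality show that $(T\times T,\cP_{n_0})$ is LB. As $n_0$ was arbitrary, $T\times T$ is LB.\qed

\section{Proof of Proposition \ref{prop:LB}}\label{sec:last}

We show that $A_{n+3}\le(1-\alpha)A_n+o(1)$ for some constant $\alpha\in(0,1)$. Since $(A_n)$ is bounded, this implies the proposition.

\subsection{Reducing the discrepancy by one stage}

Call $u$ \emph{central} at stage $n+1$ if $|u|\le p_n^{0.95}h_n$. Define $e_{n+1}(u)=h_{n+1}$ for central $u$, $e_{n+1}(u)=20p_n^{0.95}h_n$ for the other $u$ with $|u|<h_{n+1}$, and $e_{n+1}(u)=0$ elsewhere. Then $\sum_ue_{n+1}(u)=o(h_{n+1}^2)$.

Let $|u|<h_{n+1}$ be non-central and let $|c|\le R_{n+1}$. Suppose that integers $D^*,d$ satisfy
\begin{equation}\label{eq:d}
|D^*-u/h_n|<2,\qquad|c-dD^*|\le R_n/2.
\end{equation}
Then $|d|\le3p_n^{0.95}$. By \eqref{eq:type} and \eqref{eq:exp}, the type $D$ of any piece satisfies
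\[
|c-dD|\le|c-dD^*|+4|d|\le R_n.
\]
Lemma \ref{lem:shift}, with constant $d$ and $\Delta=0$, gives
\begin{equation}\label{eq:step}
G_{n+1}(u,u+c)\le\sum_{\text{pieces}}G_n(v,v+c-dD)+e_{n+1}(u).
\end{equation}
Condition \eqref{eq:d} holds for $D^*=\lfloor u/h_n\rfloor$ and the integer $d$ nearest to $c/D^*$. With this choice we even have $|c-dD|\le p_n$ for all pieces. It follows that $\psi_{n+1}\le\cL\psi_n+e_{n+1}$; for central $u$ this is trivial. Hence
\begin{equation}\label{eq:b}
\psi_{n+1}\le b_1:=\cL\psi_n+e_{n+1},\qquad\psi_{n+2}\le b_2:=\cL b_1+e_{n+2}.
\end{equation}

\subsection{Exact cancellation}

Let $D_0,D_1,d_0,d_1$ be integers with $|d_0D_0|\le R_{n+1}/2$ and $|d_1D_1+d_0D_0|\le R_{n+2}$. We claim that for all $u$,
\begin{align}
G_{n+1}(u,u+d_0D_0)&\le b_1(u)-\cL_{D_0}\psi_n(u),\label{eq:k1}\\
G_{n+2}(u,u+d_1D_1+d_0D_0)&\le b_2(u)-\cL_{D_1}\cL_{D_0}\psi_n(u).\label{eq:k2}
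\end{align}
For central $u$ the right-hand sides are at least $h_{n+1}$ and $h_{n+2}$, respectively, so both inequalities hold. Let $u$ be non-central.

If $W_{n+1}(u)$ has no piece of type $D_0$, then \eqref{eq:k1} follows from \eqref{eq:b}. Otherwise apply \eqref{eq:step} with $D^*=D_0$ and $d=d_0$. The pieces of type $D_0$ contribute $G_n(v,v)=0$, and any other piece contributes at most $\psi_n(v)$. This gives \eqref{eq:k1}.

If $W_{n+2}(u)$ has no piece of type $D_1$, then \eqref{eq:k2} follows from \eqref{eq:b}. Otherwise apply \eqref{eq:step} one stage higher, with $D^*=D_1$ and $d=d_1$. Bound the pieces of type $D_1$ by \eqref{eq:k1}, and the others by $\psi_{n+1}\le b_1$. This gives \eqref{eq:k2}.

\subsection{Cancellation on a fixed proportion of the pieces}

We use the good triples $\mathbf D=(D_0,D_1,D_2)$ of Lemma \ref{lem:good} for $(p,p',p'')=(p_n,p_{n+1},p_{n+2})$. Let $|u|<h_{n+3}$ be non-central at stage $n+3$, and let $|c|\le R_{n+3}$. As noted after \eqref{eq:step}, there is an integer $d^*$ such that $|d^*|\le3p_{n+2}^{0.95}$ and $|c-d^*D|\le p_{n+2}$ for the type $D$ of every piece of $W_{n+3}(u)$.

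Split $[0,p_{n+2})$ into $O(p_{n+2}p_n^{-3/4})$ intervals $I$ of length at most $p_n^{3/4}$. The \emph{gain} of $\mathbf D$ on $I$ is the sum of $\cL_{D_1}\cL_{D_0}\psi_n(v)$ over the pieces $(\ell,k)$ of $W_{n+3}(u)$ of type $D_2$ with $\ell\in I$.

On each $I$ only a bounded number $C$ of triples have nonzero gain. To see this, use \eqref{eq:type} three times. First, $D_2$ has at most four values. Given $D_2$, the offset $v$ stays in an interval of length $p_n^{3/4}p_{n+2}\le h_n$, so $D_1$ has $O(1)$ values. Given $D_1$ as well, the offsets $v-\pi_{n+1}(D_1)-\tilde\ell D_1$, $0\le\tilde\ell<p_{n+1}$, of the next stage stay in an interval of length
\[
h_n+p_{n+1}^2=O(h_n).
\]
So $D_0$ has $O(1)$ values. This is where the hypothesis $p_{n+1}^2=O(h_n)$ is used.

On each $I$ choose a good triple with the largest gain. If this gain is zero, set $d(\ell)=d^*$ on $I$. Otherwise write
\[
c-d^*D_2=jD_2+d_1D_1+d_0D_0,\qquad|j|\le p_n^{1/2},\quad|d_0|\le p_n^{0.9},
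\]
and set $d(\ell)=d^*+j$ on $I$. Note that $|d_0D_0|\le R_{n+1}/2$. For this function $d$,
\[
V=O\big(p_{n+2}^{0.95}+p_{n+2}p_n^{-1/4}\big)=o(p_{n+2}),
\]
and by \eqref{eq:exp} every piece satisfies $|c-d(\ell)D|\le(1+p_n^{1/2})p_{n+2}\le R_{n+2}$.

Apply Lemma \ref{lem:shift} with $\Delta=0$. On an interval with positive gain, the pieces of the chosen type $D_2$ have $\tilde c=d_1D_1+d_0D_0$, and we bound them by \eqref{eq:k2}. We bound all other pieces by $b_2$. On each interval the chosen gain is at least $1/C$ times the total gain of all good triples. Therefore, uniformly for $|u|<h_{n+3}$,
\[
\psi_{n+3}(u)\le\cL b_2(u)+e_{n+3}(u)+o(h_{n+3})-\frac1C\sum_{\mathbf D\text{ good}}\cL_{D_2}\cL_{D_1}\cL_{D_0}\psi_n(u).
\]
This holds for central $u$ too, since the subtracted term is at most $\cL b_2(u)$.

Sum over $u$ and divide by $h_{n+3}^2$. By \eqref{eq:mass}, the positive terms give at most $A_n+o(1)$. Again by \eqref{eq:mass}, each good triple satisfies
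\[
\sum_u\cL_{D_2}\cL_{D_1}\cL_{D_0}\psi_n(u)\ge\tfrac18\,p_np_{n+1}p_{n+2}\,h_n^2A_n.
\]
By Lemma \ref{lem:good} there are at least $p_np_{n+1}p_{n+2}/200$ good triples, and $h_{n+3}\sim p_np_{n+1}p_{n+2}h_n$. Hence $A_{n+3}\le(1-\alpha)A_n+o(1)$ with $\alpha=1/(2000C)$. This proves Proposition \ref{prop:LB} and completes the proof of Theorem \ref{th:sq}.\qed

\end{document}
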